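\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of Zamora's theorem on separation by rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\open}{\mathbf{\Sigma}^0_1}
\newcommand{\close}{\mathbf{\Pi}^0_1}
\newcommand{\gdelta}{\mathbf{\Pi}^0_2}
\newcommand{\fsigma}{\mathbf{\Sigma}^0_2}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\seqs}{\omega^{\leq\omega}}
\newcommand{\ball}{\mathrm{Ball}}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Zamora's dichotomies for the separation of analytic sets by a $\Gamma\times\Gamma'$ set, where $\Gamma,\Gamma'\in\{\open,\close,\gdelta\}$ or $\Gamma\times\Gamma'=\close\times\fsigma$. A single recursion replaces the effective methods and the separate constructions of the original proof.
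\end{abstract}

\section{Introduction}

By Lusin's Theorem, disjoint analytic subsets of a Polish space can be separated by a Borel set (we refer to \cite{K95} for background and notation). If the complexity of the separating set is bounded, separation may fail, and one looks for a simple example which is present whenever it does. Such an example is called a Hurewicz test, after \cite{H28}. A.~Kechris, A.~Louveau and W.~H.~Woodin \cite{KLW87} gave one for separation by a $\fsigma$ set, and Louveau and J.~Saint Raymond \cite{LSR87} treated all the Borel classes.

In a product of two spaces, one can also prescribe the shape of the separating set. Building on the work of Kechris, S.~Solecki and S.~Todorcevic on Borel colorings \cite{KST99}, D.~Lecomte \cite{L07} found a test for countable unions of Borel rectangles. Lecomte and M.~Zelen\'y \cite{LZ14} then found tests for countable unions of $\mathbf\Sigma^0_\xi$ rectangles when $\xi\leq 2$. These results use the following quasi-order.

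\begin{defi}
A \textbf{quadruple} $(X_0,X_1,A,B)$ consists of Polish spaces $X_0,X_1$ and subsets $A,B$ of $X_0\times X_1$. It \textbf{reduces} to $(X'_0,X'_1,A',B')$, written $(X_0,X_1,A,B)\leq(X'_0,X'_1,A',B')$, if there are continuous maps $f_i:X_i\to X'_i$ such that $f_0\times f_1$ sends $A$ into $A'$ and $B$ into $B'$. The \textbf{mirror image} of a quadruple is obtained by exchanging the two coordinates.
\end{defi}

A set separates $A$ from $B$ if it contains $A$ and misses $B$. A $\Gamma_0\times\Gamma_1$ set is a rectangle $C_0\times C_1$ with $C_i\in\Gamma_i$. We write $\pi_i$ for the projections, $a_i$ for $\pi_i(a)$, and $\Delta(S)$ for $\{(s,s)\mid s\in S\}$.

R.~Zamora studied separation by a single rectangle, and obtained the following.

\begin{thm}[Zamora \cite{Z14}]\label{Main}
Let $\Gamma_0,\Gamma_1\in\{\open,\close,\gdelta\}$, or let $(\Gamma_0,\Gamma_1)=(\close,\fsigma)$. There is a finite $\leq$-antichain $\mathcal C$ of quadruples, each with disjoint analytic sets, such that for all Polish spaces $X_0,X_1$ and all disjoint analytic $A,B\subseteq X_0\times X_1$, exactly one of the following holds:
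\begin{enumerate}
\item $A$ is separable from $B$ by a $\Gamma_0\times\Gamma_1$ set,
\item some element of $\mathcal C$ reduces to $(X_0,X_1,A,B)$.
\end{enumerate}
\end{thm}

The proof in \cite{Z14} goes pair by pair. It relies on Louveau's effective separation theorem, on the Lecomte--Zelen\'y dichotomies, and on two further constructions in the Gandy--Harrington topology. Some parts have been revisited since. R.~Carroy, B.~Miller and D.~Soukup \cite{CMS20} derived the second level Lecomte--Zelen\'y dichotomy from their open dihypergraph dichotomy, which gives a classical proof of one of these ingredients. Lecomte \cite{L19} found a test for $\close\times\mathbf\Pi^0_\xi$ sets for every $\xi$, using effective methods and the representation theorem of Debs and Saint Raymond.

Our proof uses none of these results. It needs only the Lindel\"of property and the nested set property of complete metric spaces. We work directly with the $\sigma$-ideal of sets which can be separated from $A$ by one rectangle, and build a tree whose nodes go to $A$ and whose branches go to $B$. Each level of the tree serves one side of the rectangle, and the classes $\Gamma_i$ only determine how many levels a side gets and whether these levels branch. This handles eight of the ten pairs at once, and the pair $(\close,\fsigma)$ follows by exchanging the roles of $A$ and $B$. Open rectangles need only a short direct argument. In each case, at most one of $A,B$ has to be analytic.

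Several ideas are borrowed. The recursion is a variant of the classical scheme of Hurewicz (see \cite[21.F]{K95}, and \cite{S94} for a version with $\sigma$-ideals). Tests built by adding finite sequences to the Baire space as limit points appear in \cite{CMS20}. From \cite{Z14} we take the use of isolated points to carry the unused coordinate of a point of $A$, the argument for open rectangles, and the passage from a Hurewicz-type statement to the pair $(\close,\fsigma)$. We reprove everything that we use.

In Section \ref{sec:first} we define the tests and show that they are not separable. Section \ref{sec:top} contains two covering lemmas. Sections \ref{sec:open}, \ref{sec:main} and \ref{sec:last} treat open rectangles, the other eight pairs from $\{\open,\close,\gdelta\}$, and $\close\times\fsigma$ sets, respectively.

\section{First results}\label{sec:first}

\begin{nota}
Let $\seqs$ be the set of finite or infinite sequences of natural numbers. For finite $s$, let $N_s$ be the set of all $t\in\seqs$ extending $s$, including $s$ itself. We give $\seqs$ the topology of $2^\omega$, through the bijection sending $t$ to $0^{t(0)}10^{t(1)}1\cdots$, followed by $0^\infty$ when $t$ is finite. Each $N_s$ is then clopen, and neighborhood bases are given by the sets
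\[N_{t|n}\quad(n\in\omega)\quad\text{at an infinite }t,\qquad\quad \{s\}\cup\bigcup_{k\geq m}N_{sk}\quad(m\in\omega)\quad\text{at a finite }s.\]
Let $\triv$ be the class whose only member, in any given space, is the whole space. Put $\kappa(\close):=1$ and $\kappa(\open):=\kappa(\gdelta):=\omega$.
\end{nota}

We attach a word $w$ to each of the following pairs of classes.
\[\begin{array}{c|c|c}
\Gamma_0&\Gamma_1&w\\ \hline
\open&\open&01\\
\open&\close\text{ or }\gdelta&0111\cdots\\
\close\text{ or }\gdelta&\close\text{ or }\gdelta&0101\cdots\\
\triv&\close\text{ or }\gdelta&1111\cdots
\end{array}\]
So the letter $i$ does not occur if $\Gamma_i=\triv$, occurs once if $\Gamma_i=\open$, and occurs infinitely often otherwise. The last row is auxiliary and will be used in Section \ref{sec:last}. Set
\[T:=\{t\in\seqs\mid |t|\leq|w|\text{ and }t(n)<\kappa(\Gamma_{w(n)})\text{ for all }n<|t|\}.\]
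The elements of $T$ of length $|w|$ are its \textbf{branches}, and form the set $[T]$. The other elements are its \textbf{nodes}. Let $T_i$ be the set of nodes $s$ with $w(|s|)=i$. Our test is $\bbT(\Gamma_0,\Gamma_1):=(\bbX_0,\bbX_1,\bbA,\bbB)$, where
\[\bbX_i:=([T]\cup T_i)\oplus T_{1-i},\qquad \bbA:=\Delta(T_0\cup T_1),\qquad \bbB:=\Delta([T]).\]
In the topological sum $\bbX_i$, the first summand is a subspace of $\seqs$ and the second is discrete. Thus both spaces have underlying set $T$. Since $T$ is closed in $\seqs$ and has countably many nodes, $[T]$ and the $\bbX_i$ are Polish, and $\bbA,\bbB$ are disjoint analytic sets.

\begin{lem}\label{nonsep}
For each pair in the table, $\bbA$ is not separable from $\bbB$ by a $\Gamma_0\times\Gamma_1$ set.
\end{lem}

\begin{proof}
Let $C_0\times C_1$ be a $\Gamma_0\times\Gamma_1$ set containing $\bbA$, so that each $C_i$ contains every node. If $\Gamma_i$ is $\open$ or $\gdelta$, write $C_i=\bigcap_{w(n)=i}G_n$ with each $G_n$ open in $\bbX_i$.

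We define a branch $t$ recursively. Suppose that the node $s=t|n$ is known, and let $i:=w(n)$. If $\Gamma_i=\close$, put $t(n):=0$. Otherwise $s\in T_i\cap G_n$, so there is $k$ with $[T]\cap N_{sk}\subseteq G_n$, and we put $t(n):=k$.

This ensures that $t\in C_i$ if $\Gamma_i$ is $\open$ or $\gdelta$. If $\Gamma_i=\close$, then $t$ is the limit in $\bbX_i$ of the nodes $t|n$ with $w(n)=i$, so $t\in C_i$ again. The case $\Gamma_i=\triv$ is trivial. Hence $(t,t)\in\bbB\cap(C_0\times C_1)$.
\end{proof}

The preimage of a separating $\Gamma_0\times\Gamma_1$ set under a reduction is another such set. So once a test is known to be non-separable, the two alternatives of the corresponding dichotomy exclude each other, and it only remains to construct reductions.

\section{Topological lemmas}\label{sec:top}

The first lemma is the open case of \cite[Lemma 3.4]{Z14}. We prove it by the usual argument for the normality of regular Lindel\"of spaces.

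\begin{lem}\label{twosides}
Suppose that $A$ is not separable from $B$ by an open rectangle. Then $(X_0,X_1,A,B)$ or its mirror image has the following property.
\begin{itemize}
\item[$(*)$] There is $a\in A$ such that, for each open $U\ni a_0$, the closure of $\pi_1[B\cap(U\times X_1)]$ meets $\pi_1[A]$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that both fail to satisfy $(*)$. By the Lindel\"of property, there are open sets $U_n$ covering $\pi_0[A]$ and open sets $D_n\supseteq\pi_1[A]$ such that each $U_n\times D_n$ misses $B$. Symmetrically, there are open sets $V_m$ covering $\pi_1[A]$ and open sets $C_m\supseteq\pi_0[A]$ such that each $C_m\times V_m$ misses $B$. Put
\[U'_n:=U_n\cap\bigcap_{k\leq n}C_k,\qquad V'_m:=V_m\cap\bigcap_{k\leq m}D_k.\]
Then $U'_n\times V'_m$ is contained in $U_n\times D_n$ if $n\leq m$, and in $C_m\times V_m$ if $m\leq n$. So $(\bigcup_nU'_n)\times(\bigcup_mV'_m)$ separates $A$ from $B$, a contradiction.
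\end{proof}

The second lemma supplies the step of our recursion, for the three classes at once. We write $\ball(p,r)$ for the open ball with center $p$ and radius $r$.

\begin{lem}\label{balls}
Let $X$ be a separable metric space, $\mathcal I$ be a $\sigma$-ideal of subsets of $X$, $P\subseteq X$, $\Gamma\in\{\open,\close,\gdelta\}$ and $r>0$. If no $\Gamma$ set containing $P$ is in $\mathcal I$, then there is $p\in P$ such that $\ball(p,2^{-k}r)\notin\mathcal I$ for every $k<\kappa(\Gamma)$.
\end{lem}

\begin{proof}
Otherwise, choose for each $p\in P$ some $k_p<\kappa(\Gamma)$ with $\ball(p,2^{-k_p}r)\in\mathcal I$. The union $U$ of these balls contains $P$, and is in $\mathcal I$ by the Lindel\"of property. If $\Gamma\neq\close$, then $U\in\Gamma$. If $\Gamma=\close$, then all the radii equal $r$, so $\overline P\subseteq U$ and $\overline P\in\mathcal I$. Either way the hypothesis is contradicted.
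\end{proof}

\section{Separation by a $\open\times\open$ set}\label{sec:open}

For $\bbT:=\bbT(\open,\open)$, the nodes are $\emptyset$ and the sequences $(k)$, and the branches are the pairs $(k,l)$. The only non-isolated point of $\bbX_0$ is $\emptyset$, with basic neighborhoods $\{\emptyset\}\cup\{(k,l)\mid k\geq m,\ l\in\omega\}$. The non-isolated points of $\bbX_1$ are the $(k)$, with basic neighborhoods $\{(k)\}\cup\{(k,l)\mid l\geq m\}$.

\begin{thm}\label{Op}
For any quadruple $(X_0,X_1,A,B)$, exactly one of the following holds:
\begin{enumerate}
\item $A$ is separable from $B$ by a $\open\times\open$ set,
\item $\bbT$ or its mirror image reduces to $(X_0,X_1,A,B)$.
\end{enumerate}
\end{thm}

\begin{proof}
The alternatives are exclusive by Lemma \ref{nonsep}. Suppose that 1 fails. By Lemma \ref{twosides} and symmetry, we may assume that some $a\in A$ witnesses $(*)$. Let $(U_k)$ be a decreasing basis of open neighborhoods of $a_0$. For each $k$, there are $a^k\in A$ and points $b^{k,l}\in B\cap(U_k\times X_1)$ with $\lim_l b^{k,l}_1=a^k_1$. Then
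\[f_i(\emptyset):=a_i,\qquad f_i(k):=a^k_i,\qquad f_i(k,l):=b^{k,l}_i\]
defines continuous maps $f_i:\bbX_i\to X_i$, which reduce $\bbT$ to $(X_0,X_1,A,B)$.
\end{proof}

\begin{Pro}\label{incomp}
$\bbT$ and its mirror image are $\leq$-incomparable.
\end{Pro}

\begin{proof}
By symmetry, it is enough to refute a reduction of $\bbT$ to its mirror image. As $\bbA\cup\bbB=\Delta(T)$, such a reduction consists of a single map $f:T\to T$. It sends nodes to nodes and branches to branches, and it is continuous both from $\bbX_0$ to $\bbX_1$ and from $\bbX_1$ to $\bbX_0$.

The node $f(\emptyset)$ is a limit of branches in $\bbX_1$, so it equals some $(j)$. By continuity at $\emptyset$, there is $k$ with $f(k,l)\in\{j\}\times\omega$ for all $l$. But $\{j\}\times\omega$ is closed in $\bbX_0$, where $f(k,l)\to f(k)$ as $l\to\infty$. So $f(k)$ is a branch, a contradiction.
\end{proof}

\section{Separation by a $\Gamma\times\close$ set and by a $\Gamma\times\gdelta$ set}\label{sec:main}

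We now treat the last three rows of the table together. Here $w$ is infinite, so the nodes are exactly the finite elements of $T$.

\begin{thm}\label{Tree}
Let $\Gamma_0\in\{\triv,\open,\close,\gdelta\}$ and $\Gamma_1\in\{\close,\gdelta\}$. For any quadruple $(X_0,X_1,A,B)$ with $B$ analytic, exactly one of the following holds:
\begin{enumerate}
\item $A$ is separable from $B$ by a $\Gamma_0\times\Gamma_1$ set,
\item $\bbT(\Gamma_0,\Gamma_1)\leq(X_0,X_1,A,B)$.
\end{enumerate}
\end{thm}

\begin{proof}
The alternatives are exclusive by Lemma \ref{nonsep}. Suppose that 1 fails. Fix compatible metrics $d_i$ on $X_i$, a complete separable metric space $Z$, and a continuous map $h=(h_0,h_1):Z\to X_0\times X_1$ with image $B$.

Let $\Gamma_0^*:=\triv$ if $\Gamma_0=\open$, and $\Gamma_0^*:=\Gamma_0$ otherwise. Call $E\subseteq Z$ \textbf{small} if $A$ is separable from $h[E]$ by a $\Gamma_0^*\times\Gamma_1$ set, and \textbf{large} otherwise. Since $\Gamma_0^*$ and $\Gamma_1$ are closed under countable intersections, the small sets form a $\sigma$-ideal. Since $\Gamma_0^*\subseteq\Gamma_0$, the set $Z$ is large.

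Put $r_\emptyset:=1$ and $r_{sk}:=2^{-k-1}r_s$. We construct, for each node $s$, a large set $E_s$ and a point $a^s\in A$. We start with $E_\emptyset:=Z$ and require, for $s\in T_i$ and $k<\kappa(\Gamma_i)$, that
\begin{enumerate}
\item[(a)] $E_{sk}\subseteq E_s$ and $\mathrm{diam}(E_{sk})\leq r_{sk}$,
\item[(b)] $h_i[E_{sk}]\subseteq\ball(a^s_i,r_{sk})$.
\end{enumerate}

Suppose that $E_s$ is given, with $s\in T_i$, and consider the $\sigma$-ideal
\[\mathcal I:=\{C\subseteq X_i\mid E_s\cap h_i^{-1}(C)\text{ is small}\}.\]
We claim that no $\Gamma_i$ set $C\supseteq\pi_i[A]$ is in $\mathcal I$. Otherwise, take a rectangle witnessing that $E_s\cap h_i^{-1}(C)$ is small, and intersect its $i$-th side with $C$. The new rectangle separates $A$ from $h[E_s]$. If $\Gamma_i\neq\open$, it is still a $\Gamma_0^*\times\Gamma_1$ set, although $E_s$ is large. If $\Gamma_i=\open$, then $s=\emptyset$, so it is a $\Gamma_0\times\Gamma_1$ set separating $A$ from $B$, although 1 fails. This proves the claim.

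Lemma \ref{balls}, with $P=\pi_i[A]$ and $r=r_s/2$, now gives $a^s\in A$ such that $E_s\cap h_i^{-1}(\ball(a^s_i,r_{sk}))$ is large for every $k<\kappa(\Gamma_i)$. This set is a countable union of sets of diameter at most $r_{sk}$. One of them is large, and we take it as $E_{sk}$. The construction is complete.

Large sets are nonempty, so by (a), for each branch $t$ the set $\bigcap_n\overline{E_{t|n}}$ consists of one point $z_t$. Define $f_i:\bbX_i\to X_i$ by
\[f_i(s):=a^s_i\ \text{ for a node }s,\qquad f_i(t):=h_i(z_t)\ \text{ for a branch }t.\]
Then $f_0\times f_1$ sends $\bbA$ into $A$ and $\bbB$ into $B$.

It remains to check that $f_i$ is continuous on $[T]\cup T_i$, the other summand of $\bbX_i$ being discrete. In the rest of the proof, $u$ ranges over $[T]\cup T_i$. For every node $s$,
\begin{equation}\label{near}
d_i\big(f_i(u),h_i[E_s]\big)\leq r_s\qquad\text{whenever }u\in N_s.
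\end{equation}
Indeed, if $u$ is a branch, then $f_i(u)\in\overline{h_i[E_s]}$. If $u\in T_i$, then by (b), $f_i(u)$ is within $r_{u0}\leq r_s$ of each point of the nonempty set $h_i[E_{u0}]\subseteq h_i[E_s]$.

Let $s\in T_i$. By (\ref{near}) and (b), $d_i(f_i(u),f_i(s))\leq 2r_{sk}\leq 2^{-k}$ for $u\in N_{sk}$. So $f_i$ is continuous at $s$.

Let $t$ be a branch and $\varepsilon>0$. By (a) and the continuity of $h_i$ at $z_t$, there is $n$ with $r_{t|n}\leq\varepsilon$ and $h_i[E_{t|n}]\subseteq\ball(f_i(t),\varepsilon)$. By (\ref{near}), $d_i(f_i(u),f_i(t))\leq 2\varepsilon$ for $u\in N_{t|n}$. So $f_i$ is continuous at $t$.
\end{proof}

For example, the tree for $\close\times\close$ sets has a single branch. The nodes of even length converge to it in $\bbX_0$, and those of odd length converge to it in $\bbX_1$. For $\gdelta\times\gdelta$ sets the tree is all of $\seqs$, with the same alternation. The pair $(\triv,\gdelta)$ gives a form of the Kechris--Louveau--Woodin theorem, which we use next.

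\section{Separation by a $\close\times\fsigma$ set}\label{sec:last}

Let $S$ be the set $\omega^{<\omega}$ with the discrete topology, and give $\omega+1$ the order topology. The two spaces of $\bbT(\triv,\gdelta)$ are $\bbX_0=\omega^\omega\oplus S$ and $\bbX_1=\seqs$. We attach a convergent sequence to each point of $S$, and set
\begin{align*}
\bbX'_0&:=\omega^\omega\oplus\big(S\times(\omega+1)\big),& \bbA'&:=\Delta(\omega^\omega)\cup\Delta(S\times\omega),\\
\bbX'_1&:=\seqs\oplus(S\times\omega),& \bbB'&:=\big\{\big((s,\omega),s\big)\mid s\in S\big\}.
\end{align*}
These are Polish spaces and disjoint analytic subsets of their product.

\begin{thm}\label{Last}
For any quadruple $(X_0,X_1,A,B)$ with $A$ analytic, exactly one of the following holds:
\begin{enumerate}
\item $A$ is separable from $B$ by a $\close\times\fsigma$ set,
\item $(\bbX'_0,\bbX'_1,\bbA',\bbB')\leq(X_0,X_1,A,B)$.
\end{enumerate}
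\end{thm}

\begin{proof}
Let $C\times D$ be a $\close\times\fsigma$ set containing $\bbA'$. Being closed, $C$ contains every $(s,\omega)$. The $\gdelta$ set $\seqs\setminus D$ contains no infinite sequence, so by Lemma \ref{nonsep} for $(\triv,\gdelta)$, it omits some $s\in S$. Then $((s,\omega),s)\in\bbB'\cap(C\times D)$. Hence the alternatives are exclusive.

Suppose that 1 fails. Put $F:=\overline{\pi_0[A]}$ and $B_F:=B\cap(F\times X_1)$. No set $X_0\times G$ with $G\in\gdelta$ separates $B_F$ from $A$, since $F\times(X_1\setminus G)$ would then separate $A$ from $B$. So Theorem \ref{Tree} gives a reduction $f_0\times f_1$ of $\bbT(\triv,\gdelta)$ to $(X_0,X_1,B_F,A)$. This means that $(f_0(\alpha),f_1(\alpha))\in A$ for $\alpha\in\omega^\omega$, and $(f_0(s),f_1(s))\in B_F$ for $s\in S$.

As $f_0(s)\in F$, there are points $a^{s,n}\in A$ with $\lim_n a^{s,n}_0=f_0(s)$. Define $g_i:\bbX'_i\to X_i$ by letting $g_i$ agree with $f_i$ on the first summand, and by
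\[g_i(s,n):=a^{s,n}_i\quad(n\in\omega),\qquad g_0(s,\omega):=f_0(s).\]
These maps are continuous, and $g_0\times g_1$ sends $\bbA'$ into $A$ and $\bbB'$ into $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $(\open,\open)$, let $\mathcal C$ consist of $\bbT(\open,\open)$ and its mirror image, and apply Theorem \ref{Op} and Proposition \ref{incomp}. In the other cases $\mathcal C$ is a singleton. If $\Gamma_1\in\{\close,\gdelta\}$, take $\bbT(\Gamma_0,\Gamma_1)$ and apply Theorem \ref{Tree}. If $\Gamma_0\in\{\close,\gdelta\}$ and $\Gamma_1=\open$, take the mirror image of $\bbT(\open,\Gamma_0)$ and apply Theorem \ref{Tree} with the coordinates exchanged. For $(\close,\fsigma)$, take $(\bbX'_0,\bbX'_1,\bbA',\bbB')$ and apply Theorem \ref{Last}.
\end{proof}

\end{document}
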